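\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Collapsing the arithmetical hierarchy over Heyting arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\LEM}[1]{#1\text{-}\mathbf{LEM}}
\newcommand{\DNE}[1]{#1\text{-}\mathbf{DNE}}
\newcommand{\HT}{\mathbf{HT}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Put}{\mathsf{put}}
\newcommand{\Get}{\mathsf{get}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Probe}{\mathrm{Probe}}
\newcommand{\val}{\mathrm{val}}
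\newcommand{\wit}{\mathrm{wit}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sem}[1]{[\![#1]\!]}

\begin{document}

\maketitle

\begin{abstract}
We determine how much of the arithmetical hierarchy theorem is provable in intuitionistic arithmetic.
Heyting arithmetic has a consistent extension in which every prenex formula is equivalent both to a $\Sigma_2$ formula and to a $\Pi_2$ formula.
This improves the known collapse to $\Sigma_3$ under Church's thesis, and it is optimal.
More generally, excluded middle for $\Sigma_k$ formulas proves the hierarchy theorem for level $n$ if and only if $n \leq k+1$.
\end{abstract}

\section{Introduction}

The hierarchy theorem of Kleene \cite{Kle} and Mostowski \cite{Most} states that, for $n \geq 1$, neither of the classes $\Sigma_n$ and $\Pi_n$ is included in the other.
Its proof replaces the negation of a $\Sigma_n$ formula by a $\Pi_n$ formula.
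For $n \geq 2$ this step is not available in Heyting arithmetic $\HA$.

Constructive hierarchy theorems have therefore been obtained from additional principles.
Veldman \cite{Vel} proved a Borel hierarchy theorem from Brouwer's continuity principle.
Moschovakis \cite{Mos} obtained hierarchy theorems in intuitionistic analysis extended by Markov's principle.
Forster, Kirst and M\"uck \cite{FKM} derived Post's theorem in type theory from restricted forms of excluded middle, of the kind classified by Akama et al.~\cite{ABHK}.
Kihara \cite{Kih} classifies arithmetical formulas by reductions that also transform witnesses.

In the opposite direction, it is well known that Church's thesis $\mathbf{CT}_0$ makes every prenex formula equivalent to a $\Sigma_3$ formula (cf.~\cite{Mos,Vel}), since it replaces Skolem functions by indices.
This leaves the second level undecided.
Markov's principle separates $\Sigma_2$ from $\Pi_2$ and is consistent with $\mathbf{CT}_0$, so $\mathbf{CT}_0$ yields no collapse there.
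The usual recursive and modified realizability models do not help either, because they realize a $\Sigma_2$ or $\Pi_2$ sentence exactly when it is true.
Can the hierarchy collapse at the second level?
In particular, does $\HA$ prove that the set of indices of total recursive functions is not $\Sigma_2$?
We know of no earlier answer to these questions.
We answer them, together with their analogues at all higher levels.

\begin{thm}\label{thm:main}
For every $k \geq 0$, there is a consistent extension of $\HA + \LEM{\Sigma_k}$ in which every prenex formula is equivalent both to a $\Sigma_{k+2}$ formula and to a $\Pi_{k+2}$ formula.
This extension has the numerical existence property, contains every true negative sentence, and contains no false prenex sentence.
\end{thm}

The level $k+2$ cannot be lowered (Proposition \ref{prop:lower}).

To realize $\Pi_3 \subseteq \Sigma_2$, a program must be able to exchange a Skolem function for a number with a $\Pi_1$ property, and to recover a Skolem function from any such number.
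We call these numbers certificates.
The difficulty is that a program might compute certificates that it was never given, and use them to diagonalize.
We arrange the potential certificates in a recursive well-ordering and cancel those that are used out of order.
A program that attempts such a use then fails to be a realizer.
The inclusion $\Sigma_2 \subseteq \Pi_2$ is obtained by delaying a computation until a program has either exhibited a witness or committed itself to a wrong value.

The tools are standard.
We use Kreisel's modified realizability (see \cite{Tro}), with nondeterministic realizers as in \cite{CMT}.
We also use Tait's computability method \cite{Tait}, trees of requests similar to the dialogue trees of \cite{Esc}, and a finite injury argument (see \cite{Soa}).

Section \ref{sec:pre} contains the lower bound and reduces Theorem \ref{thm:main} to a relativized form of the case $k=0$.
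Section \ref{sec:prog} introduces the programs, and Section \ref{sec:cert} constructs the certificates.
Section \ref{sec:real} completes the proof.
Section \ref{sec:sum} collects the consequences.

\section{Preliminaries}\label{sec:pre}

The language of $\HA$ has symbols for all primitive recursive functions.
Every quantifier-free formula is decidable and equivalent to an equation.
We regard $\bot$ as $0=1$.
A formula is \emph{negative} if it is built from equations by $\land$, $\to$ and $\forall$.
The classes $\Sigma_n$ and $\Pi_n$ consist of the prenex formulas with $n$ alternating blocks of quantifiers, beginning with $\exists$ and $\forall$ respectively.
The schemata $\LEM{\Sigma_k}$ and $\DNE{\Sigma_k}$ are $\varphi \lor \neg \varphi$ and $\neg\neg\varphi \to \varphi$ for $\varphi \in \Sigma_k$.
The former implies the latter.
Our metatheory is classical, and ``true'' refers to the standard model.

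\subsection{The hierarchy theorem}

The \emph{dual} $\varphi^\bot$ of a prenex formula $\varphi$ is obtained by interchanging $\exists$ and $\forall$ and negating the matrix.

\begin{fact}[Fujiwara and Kurahashi {\cite[Section 3]{FK}}]\label{fact:dual}\leavevmode
\begin{enumerate}
\item $\HA \vdash \varphi^\bot \to \neg \varphi$ for every prenex formula $\varphi$;
\item $\HA + \DNE{\Sigma_k} \vdash \neg\varphi \to \varphi^\bot$ for every $\varphi \in \Sigma_{k+1}$.
\end{enumerate}
\end{fact}

For $n \geq 1$, let $U_n(c,x)$ be the usual universal $\Sigma_n$ formula built from Kleene's $T$-predicate.
Every $\Sigma_n$ formula $\varphi(x)$ is $\HA$-equivalent to $U_n(c,x)$ for some numeral $c$.
In the same sense, $U_n^\bot$ is universal for $\Pi_n$.

\begin{defn}[The hierarchy theorem for level $n$]
\begin{align*}
\HT_n^\Sigma &:\equiv \neg \exists c\, \forall x\, \bigl(U_n(x,x) \leftrightarrow U_n^\bot(c,x)\bigr), \\
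\HT_n^\Pi &:\equiv \neg \exists c\, \forall x\, \bigl(U_n^\bot(x,x) \leftrightarrow U_n(c,x)\bigr).
\end{align*}
\end{defn}

The classical diagonal argument gives the following.

\begin{prop}\label{prop:lower}
If $1 \leq n \leq k+1$, then $\HA + \DNE{\Sigma_k}$ proves $\HT_n^\Sigma$ and $\HT_n^\Pi$.
\end{prop}
\begin{proof}
Putting $x=c$ in either equivalence gives $\delta \leftrightarrow \delta^\bot$, where $\delta :\equiv U_n(c,c)$.
By Fact \ref{fact:dual}.(1) we get $\neg\delta$.
By Fact \ref{fact:dual}.(2) we get $\delta^\bot$, and hence $\delta$, a contradiction.
\end{proof}

\subsection{Relativization}

Let $\xi : \mathbb{N} \to \mathbb{N}$.
The language $L_\xi$ has a symbol for each definition of a function primitive recursive in $\xi$.
The intuitionistic theory $\HA_\xi$ is axiomatized by induction for all $L_\xi$-formulas and by all true negative $L_\xi$-sentences.
It contains $\HA$, and all its theorems are true.
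Its quantifier-free formulas are again decidable and equivalent to equations.
We write $\Sigma_n(\xi)$ and $\Pi_n(\xi)$ for the prenex classes of $L_\xi$.

\begin{prop}\label{prop:rel}
For every $k$ there is $\xi$ such that the following hold in $\HA_\xi$.
\begin{enumerate}
\item Every $\Sigma_k$ or $\Pi_k$ formula is equivalent to a quantifier-free $L_\xi$-formula. In particular, $\LEM{\Sigma_k}$ holds.
\item Every quantifier-free $L_\xi$-formula is equivalent to a $\Sigma_{k+1}$ formula and to a $\Pi_{k+1}$ formula.
\end{enumerate}
\end{prop}
\begin{proof}
For $k=0$, let $\xi$ be constantly $0$.
For $k \geq 1$, let $\xi$ send the code of a $\Pi_{k-1}$ formula $\varphi(x,y)$ and a number $x$ to $1+\min\{y : \varphi(x,y)\}$ if this minimum exists.
Let all other values of $\xi$ be $0$.
Satisfaction for $\Pi_{k-1}$ formulas is a $\Delta_k$ relation.
Hence in both cases the graph of $\xi$ is defined in the standard model by a $\Pi_k$ formula.

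1. Contract each block of quantifiers to a single quantifier, and eliminate the quantifiers from the inside.
Suppose that $\varphi(y) \in \Pi_m$, where $m<k$, is equivalent to an equation $\theta(y)$.
The function $\xi$ provides a term $s$ for which the universal closure of $\theta(y) \to \theta(s)$ is true, and hence an axiom.
So $\exists y\, \varphi \leftrightarrow \theta(s)$.
If instead $\varphi \in \Sigma_m$, the same argument applied to $\varphi^\bot$ gives an axiom $\theta(s) \to \theta(y)$.
So $\forall y\, \varphi \leftrightarrow \theta(s)$.

2. The truth value of a quantifier-free formula $\theta(\vec{x})$ can be computed primitive recursively from an initial segment of $\xi$ whose code is given by a term $s(\vec{x})$.
Choose $\psi(\vec{x},z) \in \Pi_k$ defining the relation ``$z$ codes an initial segment of $\xi$ that verifies $\theta(\vec{x})$''.
By clause 1, the true implications $\psi(\vec{x},z) \to \theta$ and $\theta \to \psi(\vec{x},s)$ are provable.
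Thus $\theta \leftrightarrow \exists z\, \psi$.
Likewise $\neg\theta \leftrightarrow \exists z\, \chi$ for some $\chi \in \Pi_k$.
The true equivalence $\neg\chi \leftrightarrow \chi^\bot$ is provable by clause 1, so $\theta \leftrightarrow \forall z\, \chi^\bot$.
\end{proof}

It therefore suffices to collapse the prenex formulas of $L_\xi$ to $\Sigma_2(\xi)$ and $\Pi_2(\xi)$.
From now on $\xi$ is arbitrary, and \emph{recursive} and \emph{r.e.}\ mean relative to $\xi$.

By the normal form theorem, we can fix a formula $Q_0(e,x,y) \in \Pi_1(\xi)$ with the following property.
For every $\varphi(\vec{p},x,y) \in \Pi_1(\xi)$, there is a term $t(\vec{p})$ such that
\begin{equation}\label{eq:univ}
\forall \vec{p}\, \forall x\, \forall y\, \bigl(\varphi(\vec{p},x,y) \leftrightarrow Q_0(t(\vec{p}),x,y)\bigr)
\end{equation}
is true.
We take the matrices of $\Pi_1(\xi)$ formulas to be equations.
Then \eqref{eq:univ} is negative, so it is an axiom of $\HA_\xi$.
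Put
\[
A_1(e,a) :\equiv Q_0(e,0,a).
\]
We will construct a formula $A_0(e,a) \in \Pi_1(\xi)$ and an equation $Q_1(e,x,y)$ such that $\HA_\xi$ is consistent with the two sentences
\[
\mathbf{C}_i :\equiv \forall e\, \bigl(\forall x\, \exists y\, Q_i(e,x,y) \leftrightarrow \exists a\, A_i(e,a)\bigr) \qquad (i=0,1).
\]

\section{The programs}\label{sec:prog}

Types are generated from $\N$ by $\times$ and $\to$.
\emph{Terms} are those of the simply typed $\lambda$-calculus with pairs, projections $\fst$ and $\snd$, numerals, the function symbols of $L_\xi$, and the following constructors.
\begin{itemize}
\item $\rec(t,u,n) : \sigma$, for $t : \sigma$, $u : \N \to (\sigma \to \sigma)$ and $n : \N$;
\item $\Put_i(e,f) : \N$, for $i \in \{0,1\}$, $e : \N$ and $f : \N \to \N$;
\item $\Get_i(e,a,x) : \N$, for $i \in \{0,1\}$ and $e,a,x : \N$.
\end{itemize}
The constructors $\Put_i$ and $\Get_i$ will realize the two directions of $\mathbf{C}_i$.

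A \emph{value} is a closed term that is a numeral, an abstraction or a pair of values.
Evaluation is by value, from left to right, and never under $\lambda$.
Thus every closed term other than a value is uniquely of the form $E[r]$, where $E$ is an evaluation context and $r$ is the next subterm to be evaluated.
All arguments of $r$ are values.

If $r$ begins with $\Put_i$ or $\Get_i$, we call it a \emph{request}.
\emph{Answering} it by a number $b$ produces $E[b]$.
Otherwise a \emph{pure step} contracts $r$ in the usual way.
In particular, $\rec(t,u,0)$ contracts to $t$, and $\rec(t,u,n+1)$ contracts to $(u\,n)\,\rec(t,u,n)$.
A \emph{run} is a sequence of pure steps and answers.

\begin{prop}\label{prop:wf}
There is no infinite sequence of closed terms in which each term is obtained from the preceding one by a pure step, by an arbitrary answer, or by passing from $E[\Put_i(e,f)]$ to $f\,x$ for a numeral $x$.
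\end{prop}
\begin{proof}
By induction on $\sigma$, we define the computable values of type $\sigma$ and a set $K_\sigma$ of closed terms.
Numerals are computable, and so are pairs of computable values.
A value $f : \sigma \to \rho$ is computable if $f\,v \in K_\rho$ for every computable value $v : \sigma$.
The set $K_\sigma$ is generated inductively by two clauses.
\begin{itemize}
\item Every computable value of type $\sigma$ is in $K_\sigma$.
\item A term $t : \sigma$ that is not a value is in $K_\sigma$ if all its successors by a pure step or an answer are in $K_\sigma$ and, when $t = E[\Put_i(e,f)]$, also $f\,x \in K_\N$ for all numerals $x$.
\end{itemize}
No sequence as in the statement starts in $K_\sigma$.

Suppose that $E[v] \in K_\rho$ for every computable value $v : \sigma$.
Then $E[t] \in K_\rho$ for every $t \in K_\sigma$, by induction on the generation of $t$.

We now show by induction on terms that every substitution of computable values into a term of type $\sigma$ gives a member of $K_\sigma$.
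Variables and numerals are immediate, and abstractions follow from the induction hypothesis for the body.
For the other constructors, the preceding observation lets us assume that the arguments are computable values.
Applications, pairs, projections and function symbols are then immediate, and $\rec$ is handled by induction on its last argument.
The successors of a request are numerals.
The additional condition for $\Put_i(e,f)$ holds because $f$ is computable.
\end{proof}

In particular, pure steps take every closed term $t : \N$ to a term $t^*$ that is either a numeral or of the form $E[r]$ with $r$ a request.

A \emph{task} is a triple $(i,e,f)$, where $i \in \{0,1\}$, $e \in \mathbb{N}$ and $f : \N \to \N$ is a value.
It is to be read as the claim that $f$ produces witnesses for $\forall x \exists y\, Q_i(e,x,y)$.
Fix an effective list $c_0,c_1,\ldots$ of all tasks, and let $\pi$ be Cantor's pairing function.

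\begin{defn}
\emph{Positions} are finite sequences of numbers.
They are generated, together with their labels, as follows.
\begin{enumerate}
\item The sequence $\langle \pi(n,m) \rangle$ is labelled by the task $c_n$.
\item If $p$ is labelled by a task $(i,e,f)$, then $p * \langle x \rangle$ is labelled by $(f\,x)^*$, for every $x$.
\item If $p$ is labelled by $E[r]$ with $r$ a request, then $p * \langle b+1 \rangle$ is labelled by $E[b]^*$, for every $b$.
If $r = \Put_i(e,f)$, then in addition $p * \langle 0 \rangle$ is labelled by the task $(i,e,f)$.
\end{enumerate}
A \emph{box} is a position labelled by a task.
The \emph{tag} of a position is its first entry.
We identify positions with their numerical codes.
\end{defn}

Let $\prec$ be the Kleene--Brouwer ordering.
That is, $p \prec q$ if $p$ properly extends $q$, or if $p$ has the smaller entry at the first place where they differ.
The positions and their labels are recursive.
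By Proposition \ref{prop:wf} there is no infinite branch, so $\prec$ well-orders the positions.
If $p \preceq q$, then the tag of $p$ is at most the tag of $q$.

\section{The certificates}\label{sec:cert}

This section has three parts.
We first attach a total recursive function to each box and define $Q_1$.
We then cancel some boxes and define $A_0$.
Finally, we show that every correct task has a certificate.

\subsection{The evaluation of boxes}

We describe a sequential algorithm with oracle $\xi$.
It can read a clock, which shows the number of steps executed so far.
It has an instruction to \emph{mark} a pair $(e,x)$, which it uses at most once for each pair.
We write $\tau(e,x)$ for the time of that instruction.

The algorithm has two subroutines.
Each is executed at most once on a given argument, and later calls return the stored results.

\medskip\noindent
\textbf{The subroutine $\Eval(v,x)$}, for a box $v$, returns a number $\val(v,x)$ and a finite set $\Cl(v,x)$ of pairs, called its \emph{claims}.
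It starts at the position $v * \langle x \rangle$ with no claims.
At a position $p$, it acts according to the numeral or request in the label of $p$.
After answering by $b$, it moves to $p * \langle b+1 \rangle$.
\begin{itemize}
\item[(E1)] A numeral $y$. Stop with $\val(v,x)=y$.
\item[(E2)] $\Get_0(e,a,x')$. If $a$ is a box and $a \prec v$, call $\Eval(a,x')$, add $\Cl(a,x')$ to the claims, and answer by $\val(a,x')$.
Otherwise stop with $\val(v,x)=0$.
\item[(E3)] $\Get_1(e,a,x')$. Mark $(e,x')$ if it is unmarked, add $(e,a)$ to the claims, and answer by $\tau(e,x')$.
\item[(E4)] $\Put_0(e,f)$. Answer by the box $w = p * \langle 0 \rangle$.
\item[(E5)] $\Put_1(e,f)$. Call $\Probe(w)$ for $w = p * \langle 0 \rangle$, add $\Cl(w,x_w)$ to the claims, and answer by $\wit(w)$.
\end{itemize}
In (E4) and (E5), we say that this evaluation \emph{creates} $w$.
If it stops in (E2) and $a$ is a box, we say that $v$ \emph{demands} $a$.
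In that case $v \preceq a$.

\medskip\noindent
\textbf{The subroutine $\Probe(w)$}, for a box $w$ with a task $(1,e,f)$, returns numbers $x_w$ and $\wit(w)$.
\begin{itemize}
\item[(P1)] Let $x_w$ be the least $x$ such that $(e,x)$ is unmarked and $x$ has not been chosen by any other call of $\Probe$.
\item[(P2)] Call $\Eval(w,x_w)$.
\item[(P3)] If $(e,x_w)$ is still unmarked, wait until the clock exceeds $\val(w,x_w)$, and then mark it.
\item[(P4)] Let $\wit(w)$ be the least $a$ with $(e,a) \in \Cl(w,x_w)$, or $0$ if there is none.
\end{itemize}

Every call terminates, by $\prec$-induction on the box.
Indeed, $\Eval(v,x)$ follows a branch of a well-founded tree and calls the subroutines only on boxes below $v$.
The only call made by $\Probe(w)$ is $\Eval(w,x_w)$.

The main loop of the algorithm goes through all pairs $(e,x)$, marking those that are still unmarked.
In alternation with this, it calls the two subroutines on all their possible arguments.
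Hence $\tau$, $\val$, $\Cl$ and $\wit$ are recursive and defined on all their arguments.

The relation $\tau(e,x)=y$ is decided by running the algorithm up to step $y$.
So it is primitive recursive in $\xi$.
Let $Q_1(e,x,y)$ be an equation defining it.

\begin{defn}
A box $v$ with task $(i,e,f)$ is \emph{sound} if, for every $x$, the formula $Q_i(e,x,\val(v,x))$ is true and every pair in $\Cl(v,x)$ satisfies $A_1$.
\end{defn}

\begin{prop}\label{prop:probe}
If $w$ is a sound box with task $(1,e,f)$, then $A_1(e,\wit(w))$ is true.
\end{prop}
\begin{proof}
Soundness gives $\val(w,x_w) = \tau(e,x_w)$.
So the pair $(e,x_w)$ was not marked in step (P3) of $\Probe(w)$.
It was unmarked in step (P1), and therefore it was marked during step (P2).
Step (P3) of a nested call of $\Probe$ did not mark it, since such a call chooses a number other than $x_w$.
Hence it was marked by (E3), for a request $\Get_1(e,a,x_w)$ in $\Eval(w,x_w)$ or in a call nested inside it.
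Claims are passed on to the calling evaluation, so $(e,a) \in \Cl(w,x_w)$.
Thus $(e,\wit(w)) \in \Cl(w,x_w)$, and soundness applies.
\end{proof}

\subsection{The cancelled boxes}

The \emph{active} boxes are generated as follows.
Every box $\langle j \rangle$ is active.
If $v$ is active, then so is every box created by some $\Eval(v,x)$.
A box is \emph{faulty} if it is active and demands some box.

\begin{prop}\label{prop:W}
There is an r.e.\ set $W$ of boxes with the following property.
For every task $c$, there is $j$ such that $\langle j \rangle$ is labelled by $c$ and one of the following holds.
\begin{itemize}
\item[\rm (a)] No box with tag $j$ is faulty, and none belongs to $W$.
\item[\rm (b)] There is a $\prec$-least faulty box $u$ with tag $j$. It demands a member of $W$, and no box $v \prec u$ with tag $j$ belongs to $W$.
\end{itemize}
\end{prop}
\begin{proof}
The set of pairs $(v,a)$ such that $v$ is active and demands $a$ is r.e.
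Enumerate it so that each of its members appears infinitely often, allowing idle stages.

We maintain numbers $m_0 \leq m_1 \leq \cdots$, initially all $0$, and put $j_n = \pi(n,m_n)$.
Thus $j_0 < j_1 < \cdots$ and $j_n \geq m_n$.
We also maintain boxes $b_n$, initially undefined.

Suppose that $(v,a)$ appears, that $v$ has tag $j_n$, and that $b_n$ is undefined or $v \prec b_n$.
Then $n$ \emph{acts}: it puts $a$ into $W$ and sets $b_n = v$.
It also \emph{resets} every $n' > n$, by making $b_{n'}$ undefined and setting $m_{n'} = M$.
Here $M$ exceeds all current $m_l$ and the tags of all current members of $W$.
At each stage the sequence $(m_l)$ is eventually constant, so the construction is effective.

By induction on $n$, each $n$ is reset finitely often and acts finitely often.
Indeed, after the last reset of $n$, the box $b_n$ can only decrease in a well-ordering.

Let $c=c_n$, and let $j$ be the final value of $j_n$.
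Consider the last reset of $n$, or the start of the construction if there is none.
At that point no box with tag $j$ is in $W$.
Afterwards no $n'<n$ acts.
An action of $n'>n$ adds a box whose tag is at least the current $j_{n'}$, which exceeds $j$.
So only $n$ puts boxes with tag $j$ into $W$.

If no box with tag $j$ is faulty, then $n$ does not act after that point, and (a) holds.
Otherwise let $u$ be the least such box.
Since every pair appears infinitely often, the final value of $b_n$ is $u$.
The action that sets $b_n=u$ puts into $W$ a box demanded by $u$.
Finally, whenever $n$ acts on a pair $(v,a)$ after its last reset, we have $u \preceq v \preceq a$.
Hence (b) holds.
\end{proof}

\begin{defn}\label{defn:A0}
Let $A_0(e,a)$ be a $\Pi_1(\xi)$ formula defining the conjunction of the following conditions.
\begin{enumerate}
\item $a$ is a box and $a \notin W$;
\item $Q_0(e,x,\val(a,x))$ holds for every $x$;
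\item every pair in $\Cl(a,x)$ satisfies $A_1$, for every $x$.
\end{enumerate}
\end{defn}

Such a formula exists because the complement of this relation is r.e.
If $v \notin W$ is a sound box with task $(0,e,f)$, then $A_0(e,v)$ is true.

\subsection{The correct tasks}

\begin{defn}
The \emph{proper answers} to requests are as follows.
\begin{itemize}
\item To $\Get_0(e,a,x)$: the number $\val(a,x)$, provided that $a$ is a box.
\item To $\Get_1(e,a,x)$: the number $\tau(e,x)$.
\item To $\Put_i(e,f)$: every number $a$ for which $A_i(e,a)$ is true.
\end{itemize}
A run is \emph{proper} if all answers in it are proper.

Let $\CC$ be a set of tasks.
A request $\Get_i(e,a,x)$ is \emph{allowed} if $A_i(e,a)$ is true.
A request $\Put_i(e,f)$ is \emph{allowed} if $(i,e,f) \in \CC$.
For a closed term $t$ and a set $V$ of values, we write $t \Downarrow_\CC V$ if every request reached by a proper run from $t$ is allowed, and every value so reached belongs to $V$.
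\end{defn}

The relation $\Downarrow_\CC$ is monotone in $\CC$, since properness does not depend on $\CC$.
By the Knaster--Tarski theorem, we can fix $\CC$ such that
\begin{equation}\label{eq:fix}
(i,e,f) \in \CC \iff f\,x \Downarrow_\CC \{y : Q_i(e,x,y)\} \text{ for every } x.
\end{equation}
We call the members of $\CC$ \emph{correct}, and we write $\Downarrow$ for $\Downarrow_\CC$.
Nothing so far guarantees that an allowed request $\Put_i(e,f)$ has a proper answer.
The next proposition provides this.

\begin{prop}\label{prop:key}
If $(i,e,f)$ is correct, then $A_i(e,a)$ is true for some $a$.
\end{prop}
\begin{proof}
Call a box \emph{reliable} if it is not in $W$ and, in case its task is correct, it is sound.

\medskip\noindent
\emph{Claim 1. Let $v$ be a box with a correct task, and consider an initial part of the run followed by $\Eval(v,x)$.
If all boxes created in this part are reliable, then this part is proper.}

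\smallskip
We argue by induction along the run.
If the run is proper so far, then the next request is allowed, by \eqref{eq:fix}.
The answers given in (E2) and (E3) are proper by definition.
In (E4) and (E5), the created box $w$ has a correct task, because the request is allowed.
Being reliable, $w$ is sound and not in $W$.
So the answer in (E4) is proper by Definition \ref{defn:A0}, and the answer in (E5) is proper by Proposition \ref{prop:probe}.
This proves Claim 1.

\medskip
Take $j$ for the task $(i,e,f)$ as in Proposition \ref{prop:W}.
In case (a), let $B$ be the set of all active boxes with tag $j$.
In case (b), let $B$ be the set of those that lie strictly below $u$.
No member of $B$ is faulty or belongs to $W$.

\medskip\noindent
\emph{Claim 2. Every $v \in B$ is reliable.}

\smallskip
We use $\prec$-induction.
Suppose that the task $(i',e',f')$ of $v$ is correct, and fix $x$.
The boxes created by $\Eval(v,x)$ are active and properly extend $v$.
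So they belong to $B$, and they are reliable by the induction hypothesis.
By Claim 1 the whole run is proper, and thus all its requests are allowed.

In particular, the second argument of each request $\Get_0$ is a box.
Since $v$ is not faulty, the evaluation does not stop in (E2).
So it stops in (E1), and \eqref{eq:fix} gives $Q_{i'}(e',x,\val(v,x))$.

It remains to check that the claims satisfy $A_1$.
Those added in (E2) do so by clause 3 of Definition \ref{defn:A0}.
Those added in (E3) do so because the request is allowed.
Those added in (E5) do so because the created box is sound.
Hence $v$ is sound, which proves Claim 2.

\medskip\noindent
\emph{Claim 3. Case {\rm (b)} does not occur.}

\smallskip
Suppose that it does.
Since $u$ is active, there are active boxes $\langle j \rangle = v_0, v_1, \ldots, v_n = u$ such that each $v_{l+1}$ is created by some $\Eval(v_l,x_l)$.
We show by induction on $l$ that the task of $v_l$ is correct.
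For $l=0$ this is our assumption.

Let $q * \langle 0 \rangle$ be a box created by $\Eval(v_l,x_l)$ before $v_{l+1}$.
Then $v_{l+1}$, and hence $u$, extends $q * \langle b+1 \rangle$ for some $b$.
So $q * \langle 0 \rangle \prec u$, and this box is reliable by Claim 2.
By Claim 1, the run is proper up to the request that creates $v_{l+1}$.
This request is therefore allowed, so the task of $v_{l+1}$ is correct.

Thus the task of $u$ is correct.
By (b), some $\Eval(u,x)$ stops at a request $\Get_0(e',a,x')$ with $a \in W$.
The boxes created by this evaluation properly extend $u$, so they are reliable by Claim 2.
By Claim 1 the run is proper, so the request is allowed.
Then $A_0(e',a)$ is true, which contradicts $a \in W$.
This proves Claim 3.

\medskip
By Claims 2 and 3, the box $v = \langle j \rangle$ is sound and not in $W$.
If $i=0$, take $a=v$.
If $i=1$, take $a = \wit(v)$ and use Proposition \ref{prop:probe}.
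\end{proof}

\section{The realizability interpretation}\label{sec:real}

\begin{prop}\label{prop:rules}\leavevmode
\begin{enumerate}
\item For a value $v$, we have $v \Downarrow V$ if and only if $v \in V$.
A pure step does not affect $\Downarrow$.
\item If $t \Downarrow V$, and $E[v] \Downarrow V'$ for every $v \in V$, then $E[t] \Downarrow V'$.
\item If $t \Downarrow V$, then $V \neq \emptyset$.
\end{enumerate}
\end{prop}
\begin{proof}
1. This is immediate from the definition.

2. A proper run from $E[t]$ begins with a proper run from $t$ inside $E$.
If that run reaches a value $v$, then $v \in V$, and the remainder is a proper run from $E[v]$.

3. Every allowed request has a proper answer.
For $\Get_i$ this is clear, and for $\Put_i$ it is Proposition \ref{prop:key}.
So a proper run from $t$ can be continued until it reaches a value.
By Proposition \ref{prop:wf}, it does reach one.
\end{proof}

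As usual in arithmetic, we treat $\varphi \lor \psi$ as $\exists n\, ((n=0 \to \varphi) \land (n \neq 0 \to \psi))$.

\begin{defn}
To each $L_\xi$-sentence $\varphi$ we assign a type $|\varphi|$ and a set $\sem{\varphi}$ of values of that type.
\[
\begin{array}{l|l|l}
\varphi & |\varphi| & \sem{\varphi} \\ \hline
s=t & \N & \text{all numerals if $s=t$ is true, and $\emptyset$ otherwise} \\
\psi \land \chi & |\psi| \times |\chi| & \{(v,w) : v \in \sem{\psi},\ w \in \sem{\chi}\} \\
\psi \to \chi & |\psi| \to |\chi| & \{f : f\,v \Downarrow \sem{\chi} \text{ for all } v \in \sem{\psi}\} \\
\exists x\, \psi(x) & \N \times |\psi| & \{(n,v) : v \in \sem{\psi(n)}\} \\
\forall x\, \psi(x) & \N \to |\psi| & \{f : f\,n \Downarrow \sem{\psi(n)} \text{ for all } n\}
\end{array}
\]
Let $T_\xi$ be the set of sentences $\varphi$ with $\sem{\varphi} \neq \emptyset$.
\end{defn}

Define default values by $d_\N = 0$, $d_{\sigma \times \rho} = (d_\sigma,d_\rho)$ and $d_{\sigma \to \rho} = \lambda x.\, d_\rho$.
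We omit the subscripts.

\begin{prop}\label{prop:neg}
Let $\varphi$ be a negative sentence.
If $\varphi$ is true, then $d \in \sem{\varphi}$.
If $\varphi$ is false, then $\sem{\varphi} = \emptyset$.
\end{prop}
\begin{proof}
We use induction on $\varphi$.
Equations and conjunctions are immediate.
Let $\psi \to \chi$ be true and $v \in \sem{\psi}$.
Then $\psi$ and $\chi$ are true, and $d\,v$ contracts to $d \in \sem{\chi}$.
Let $\psi \to \chi$ be false.
Then $d \in \sem{\psi}$ and $\sem{\chi} = \emptyset$.
Any $f \in \sem{\psi \to \chi}$ would give $f\,d \Downarrow \emptyset$, contrary to Proposition \ref{prop:rules}.(3).
The case of $\forall$ is the same, with a numeral as the argument.
\end{proof}

\begin{prop}\label{prop:sound}
The set $T_\xi$ is a consistent theory containing $\HA_\xi + \mathbf{C}_0 + \mathbf{C}_1$.
It has the numerical existence property, and its prenex sentences are true.
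\end{prop}
\begin{proof}
Take a natural deduction of $\varphi(\vec{x})$ from assumptions $\psi_1(\vec{x}),\ldots,\psi_m(\vec{x})$, and let $t(\vec{x},\vec{y})$ be its usual proof term.
By induction on the deduction,
\[
t(\vec{n},\vec{v}) \Downarrow \sem{\varphi(\vec{n})}
\quad \text{whenever } v_l \in \sem{\psi_l(\vec{n})} \text{ for all } l.
\]
The introduction rules for $\to$ and $\forall$ follow from Proposition \ref{prop:rules}.(1).
For the other rules, Proposition \ref{prop:rules}.(2) lets us replace the evaluated subterms by values in the corresponding sets, and then the definition of $\sem{\cdot}$ applies.
Here $\exists$-elimination has the term $(\lambda z.\, (\lambda x. \lambda y.\, t_2)\,(\fst\, z)\,(\snd\, z))\, t_1$, and ex falso has the term $(\lambda z.\, d)\, t_1$.
By Proposition \ref{prop:rules}.(3), $T_\xi$ is therefore closed under intuitionistic consequence.
It is consistent because $\sem{0=1} = \emptyset$.

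The true negative sentences, which include the equality axioms, belong to $T_\xi$ by Proposition \ref{prop:neg}.
Suppose that $v \in \sem{\varphi(0)}$ and $w \in \sem{\forall x (\varphi(x) \to \varphi(x+1))}$.
Induction on $n$ and Proposition \ref{prop:rules} give $\rec(v,w,n) \Downarrow \sem{\varphi(n)}$.
So the induction axioms belong to $T_\xi$, uniformly in their parameters.

We turn to $\mathbf{C}_i$.
The formulas $Q_i$ and $A_i$ are negative, so Proposition \ref{prop:neg} applies to them.
Let $r \in \sem{\forall x \exists y\, Q_i(e,x,y)}$, and put $f = \lambda x.\, \fst(r\,x)$.
Then $f\,x \Downarrow \{y : Q_i(e,x,y)\}$ for every $x$.
By \eqref{eq:fix}, the request $\Put_i(e,f)$ is allowed.
Each proper answer $a$ satisfies $A_i(e,a)$, so
\[
(\Put_i(e,f),\, d) \Downarrow \sem{\exists a\, A_i(e,a)}.
\]
Conversely, let $(a,v) \in \sem{\exists a\, A_i(e,a)}$.
Then $A_i(e,a)$ is true, so every request $\Get_i(e,a,x)$ is allowed.
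Its proper answer $y$ satisfies $Q_i(e,x,y)$, by Definition \ref{defn:A0} if $i=0$ and by the definition of $Q_1$ if $i=1$.
Hence $\sem{\mathbf{C}_i}$ contains the value
\[
\lambda e.\, \Bigl( \lambda r.\, \bigl(\Put_i(e,\lambda x.\, \fst(r\,x)),\, d\bigr),\ \
\lambda z. \lambda x.\, \bigl(\Get_i(e,\fst\, z,x),\, d\bigr) \Bigr).
\]

The numerical existence property follows from the clause for $\exists$.
Together with deductive closure, it shows by induction on the prefix that the prenex sentences of $T_\xi$ are true.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\xi$ as in Proposition \ref{prop:rel}, and argue in $T_\xi$.
By \eqref{eq:univ} and $\mathbf{C}_0$, every $\Pi_3(\xi)$ formula is equivalent to a $\Sigma_2(\xi)$ formula.
So $\Sigma_2(\xi)$ is closed under both quantifiers up to equivalence.
By induction on the prefix, every prenex formula is equivalent to a $\Sigma_2(\xi)$ formula.
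By \eqref{eq:univ}, such a formula is equivalent to $\exists a\, A_1(t,a)$ for some term $t$.
By $\mathbf{C}_1$, this is equivalent to the $\Pi_2(\xi)$ formula $\forall x \exists y\, Q_1(t,x,y)$.

By Proposition \ref{prop:rel}.(2), $\Sigma_2(\xi)$ formulas are equivalent to $\Sigma_{k+2}$ formulas, and $\Pi_2(\xi)$ formulas to $\Pi_{k+2}$ formulas.
By Proposition \ref{prop:rel}.(1), $T_\xi$ contains $\LEM{\Sigma_k}$.
By Proposition \ref{prop:sound}, the restriction of $T_\xi$ to the language of $\HA$ has all the required properties.
\end{proof}

\begin{remark}
For $k=0$, the extension can also be made to contain any computable sequence $\varphi_0,\varphi_1,\ldots$ of true $\Pi_2$ sentences.
Let $\xi(\pi(n,x))$ code the computation that finds the least witness for the instance $x$ of $\varphi_n$.
The graph of $\xi$ is primitive recursive, so the proof of Proposition \ref{prop:rel} applies with $k=0$.
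Each $\varphi_n$ follows from a true negative $L_\xi$-sentence.
Thus no such sequence of axioms restores the hierarchy theorem for level $2$.
\end{remark}

\section{Summary}\label{sec:sum}

Proposition \ref{prop:lower} and Theorem \ref{thm:main} together give an exact classification.

\begin{cor}\label{cor:main}
Let $T$ be a theory between $\HA + \DNE{\Sigma_k}$ and $\HA + \LEM{\Sigma_k}$, and let $n \geq 1$.
The following are equivalent:
\begin{enumerate}
\item $n \leq k+1$.
\item $T \vdash \HT_n^\Sigma$.
\item $T \vdash \HT_n^\Pi$.
\item In no consistent extension of $T$ is every prenex formula equivalent both to a $\Sigma_n$ formula and to a $\Pi_n$ formula.
\end{enumerate}
\end{cor}
\begin{proof}
Clause 1 implies clauses 2 and 3 by Proposition \ref{prop:lower}.
Each of these implies clause 4, by the universality of $U_n$ and $U_n^\bot$.
If $n \geq k+2$, then clause 4 fails by Theorem \ref{thm:main}, after adding vacuous quantifiers.
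\end{proof}

In particular, $\HA$ proves the hierarchy theorem for the first level only, and it does not prove that totality fails to be $\Sigma_2$.
For every $n \geq 2$, there is a consistent extension of $\HA$ in which $n$ is the least positive level where $\Sigma_n$ and $\Pi_n$ coincide.
The collapse cannot extend from prenex formulas to all formulas, since $\neg U_n(x,x)$ is not equivalent to a $\Sigma_n$ formula in any consistent extension of $\HA$.

Corollary \ref{cor:main} places the hierarchy theorem for level $k+2$ below $\DNE{\Sigma_{k+1}}$ and outside $\LEM{\Sigma_k}$.
It does not decide the comparison with the other branch of the hierarchy of principles in \cite{ABHK}.

\begin{prob}
Does $\HA$ with excluded middle for $\Pi_{k+1}$ formulas prove $\HT_{k+2}^\Sigma$ or $\HT_{k+2}^\Pi$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{ABHK}
Y.~Akama, S.~Berardi, S.~Hayashi and U.~Kohlenbach.
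An arithmetical hierarchy of the law of excluded middle and related principles.
In \emph{Proceedings of LICS 2004}, 192--201.

\bibitem{CMT}
L.~Cohen, \'E.~Miquey and R.~Tate.
Evidenced frames: a unifying framework broadening realizability models.
In \emph{Proceedings of LICS 2021}.

\bibitem{Esc}
M.~Escard\'o.
Continuity of G\"odel's system T definable functionals via effectful forcing.
\emph{Electronic Notes in Theoretical Computer Science}, 298:119--141, 2013.

\bibitem{FKM}
Y.~Forster, D.~Kirst and N.~M\"uck.
The Kleene--Post and Post's theorem in the calculus of inductive constructions.
In \emph{Proceedings of CSL 2024}.

\bibitem{FK}
M.~Fujiwara and T.~Kurahashi.
Refining the arithmetical hierarchy of classical principles.
\emph{Mathematical Logic Quarterly}, 68:318--345, 2022.

\bibitem{Kih}
T.~Kihara.
The arithmetical hierarchy: a realizability-theoretic perspective.
arXiv:2410.15795, 2024.

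\bibitem{Kle}
S.~C.~Kleene.
Recursive predicates and quantifiers.
\emph{Transactions of the American Mathematical Society}, 53:41--73, 1943.

\bibitem{Mos}
J.~R.~Moschovakis.
Classical and constructive hierarchies in extended intuitionistic analysis.
\emph{The Journal of Symbolic Logic}, 68:1015--1043, 2003.

\bibitem{Most}
A.~Mostowski.
On definable sets of positive integers.
\emph{Fundamenta Mathematicae}, 34:81--112, 1947.

\bibitem{Soa}
R.~I.~Soare.
\emph{Recursively Enumerable Sets and Degrees}.
Springer, 1987.

\bibitem{Tait}
W.~W.~Tait.
Intensional interpretations of functionals of finite type I.
\emph{The Journal of Symbolic Logic}, 32:198--212, 1967.

\bibitem{Tro}
A.~S.~Troelstra, editor.
\emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}.
Lecture Notes in Mathematics 344. Springer, 1973.

\bibitem{Vel}
W.~Veldman.
The Borel hierarchy theorem from Brouwer's intuitionistic perspective.
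\emph{The Journal of Symbolic Logic}, 73:1--64, 2008.

\end{thebibliography}

\end{document}
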